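\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.17in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{mythm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{subsection}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\TT}{\mathbb T}\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}\newcommand{\NN}{\mathbb N}
\newcommand{\DD}{\mathbb D}\newcommand{\Sp}{\mathbb S}
\newcommand{\Diff}{\mathsf{Diff}}\newcommand{\Imm}{\mathsf{Imm}}
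\newcommand{\Homeo}{\mathsf{Homeo}}\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Aff}{\mathsf{Aff}}\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Fr}{\mathsf{Fr}}\newcommand{\MCG}{\mathsf{MCG}}
\newcommand{\Top}{\mathsf{Top}}\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}\newcommand{\SO}{\mathsf{SO}}
\newcommand{\sO}{\mathsf O}\newcommand{\St}{\mathsf{St}}
\newcommand{\sE}{\mathsf E}\newcommand{\sN}{\mathsf N}
\newcommand{\sD}{\mathsf D}\newcommand{\sP}{\mathsf P}
\newcommand{\Ad}{\mathsf{Ad}}\newcommand{\fr}{\mathsf{fr}}
\newcommand{\id}{\mathsf{id}}\newcommand{\ev}{\mathsf{ev}}
\newcommand{\cA}{\mathcal A}\newcommand{\cM}{\mathcal M}
\newcommand{\w}{\widetilde}\newcommand{\ov}{\overline}
\newcommand{\xra}{\xrightarrow}\newcommand{\xla}{\xleftarrow}

\begin{document}

\title{Natural symmetries of framed $n$-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
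For each $n\neq4$ and each framing of the $n$-torus, we give a formula for its continuous group of framed diffeomorphisms and its continuous monoid of framed local-diffeomorphisms. For every $n$, we classify framings up to diffeomorphism and determine the kernel and image of the map from the framed to the unframed mapping class group. This extends a theorem of Ayala, Francis, and Howard on the 2-torus, and corrects it for framings that are not homotopic to an invariant one. We compute the framed mapping class group of every framed 3-torus. Their conjecture on the 3-torus turns out to hold for underlying spaces and to fail for groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article has four main results. Their point of departure is Theorem~X of Ayala--Francis--Howard~\cite{AFH}, which classifies framed 2-tori and gives an equivalence $\Diff^{\fr}(\TT^2)\simeq\TT^2\rtimes\mathsf{Braid}_3$, along with a version for local-diffeomorphisms.

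\begin{itemize}
\item[] {\bf Theorem~\ref{A}.} For every $n$, the framed-diffeomorphism-types of framings of $\TT^n$ are the $\SL_n(\ZZ)$-orbits in $[\TT^n,\SO(n)]$.
\smallskip

\item[] {\bf Theorem~\ref{B}.} For $n\neq4$, there is an equivalence between continuous groups
\[
\Diff^{\fr}(\TT^n)~\simeq~\Bigl(\Omega\bigl(\Top(n)_{/\GL_n(\ZZ)}\bigr)\wr\TT^n\Bigr)\ltimes\sN_n~,
\]
where $\sN_n$ is the group of $\ZZ^n$-equivariant homeomorphisms of $\RR^n$. There is such a formula for every framing, and for local-diffeomorphisms.
\smallskip

\item[] {\bf Theorem~\ref{C1}.} A framing of $\TT^2$ of divisibility $r\geq1$ has framed mapping class group $\ZZ/r\times\ZZ$. This corrects the non-invariant case of Theorem~X(2) of~\cite{AFH}.
\smallskip

\item[] {\bf Theorem~\ref{C2}.} Every framed 3-torus has an explicit framed mapping class group. For the standard framing it is
\[
\bigl(\St_3(\ZZ)\ltimes\ZZ^3\bigr)\times\ZZ/2~,
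\]
where $\St_3(\ZZ)$ is the Steinberg group. This disproves Conjecture~1 of~\cite{AFH}.
\end{itemize}

Below we state these results in full, and then discuss earlier work.

\begin{conventions}
{\small
\begin{itemize}
\item[~]
\item As in~\cite{AFH}, a \bit{continuous monoid} is a monoid-object in the $\infty$-category of spaces. Ours are presented by topological monoids. An \bit{equivalence} is a weak homotopy-equivalence, and a \bit{pullback} is a homotopy-pullback.
\item We write $\TT^n=\RR^n/\ZZ^n$. A \bit{framing} is a point of $\Fr(\TT^n):=\Map(\TT^n,\GL_n(\RR))$, and the standard framing is $\varphi_0=1$. Maps to a group are multiplied pointwise.
\item The monoid $\Imm(\TT^n)$ of local-diffeomorphisms acts on framings by $f^\ast\varphi=(\varphi\circ f)\,\sD f$. The homotopy-fibers over $\varphi$ of the orbit maps from $\Imm(\TT^n)$ and $\Diff(\TT^n)$ are $\Imm^{\fr}(\TT^n,\varphi)$ and $\Diff^{\fr}(\TT^n,\varphi)$. Their composition is recalled in~\S\ref{s.cocycles}. We put $\MCG^{\fr}:=\pi_0\Diff^{\fr}$, and omit $\varphi_0$ from the notation.
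\item $\Top(n)$ is the group of origin-preserving homeomorphisms of $\RR^n$, with the compact-open topology.
\item For a right action of a monoid $M$ on a monoid $N$, the product in $M\ltimes N$ is $(a,h)(b,k)=(ab,h^bk)$.
\end{itemize}
}
\end{conventions}

\subsection{Moduli and isogeny of framed $n$-tori}

Let $\sE_n(\ZZ)$ be the monoid of integer $n\times n$ matrices with non-zero determinant. Let $\Aff_n:=\TT^n\rtimes\sE_n(\ZZ)$ be the monoid of self-maps $x\mapsto Ax+p$ of $\TT^n$. A self-covering $f$ of $\TT^n$ induces a matrix $A_f\in\sE_n(\ZZ)$ on first homology. The \bit{moduli space of framed $n$-tori} is the space of homotopy-coinvariants $\cM^{\fr}(\TT^n):=\Fr(\TT^n)_{/\Diff(\TT^n)}$. Translating a framing $\varphi$ defines a homomorphism
\[
\partial_\varphi\colon\ZZ^n\longrightarrow\pi_1\bigl(\Fr(\TT^n),\varphi\bigr)~,\qquad v\longmapsto\bigl[t\mapsto\varphi(-+tv)\bigr]~.
\]

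\begin{mythm}{A}\label{A}
Let $n\geq1$, and let $\varphi$ be a framing of $\TT^n$.
\begin{enumerate}
\item For each $f\in\Imm(\TT^n)$, the framings $f^\ast\varphi$ and $A_f^\ast\varphi$ are homotopic. Consequently, with $\SL_n(\ZZ)$ acting by precomposition,
\[
\pi_0\cM^{\fr}(\TT^n)~\cong~[\TT^n,\SO(n)]\big/\SL_n(\ZZ)~.
\]
\item There is a short exact sequence of groups
\[
1\to\frac{\pi_1(\Fr(\TT^n),\varphi)}{\partial_\varphi(\ZZ^n)}\to\MCG^{\fr}(\TT^n,\varphi)\to\bigl\{[f]\in\pi_0\Diff(\TT^n)\mid A_f^\ast\varphi\simeq\varphi\bigr\}\to1~.
\]
For $\varphi=\varphi_0$, the quotient is the oriented mapping class group, and the kernel is $\bigoplus_{k=0}^n(\pi_{k+1}\SO(n))^{\binom nk}$.
\end{enumerate}
\end{mythm}

For example, $\MCG^{\fr}(\TT^4)$ is an extension of the oriented mapping class group of $\TT^4$ by $\ZZ^{12}\oplus(\ZZ/2)^{11}$.

The full homotopy type is assembled from two pieces. The first is the group $\sN_n$ of homeomorphisms of $\RR^n$ that commute with integer translations. It carries a right action of $\Aff_n$, given by $h^a:=\w a^{-1}h\w a$ for any lift $\w a$ of $a$ to $\RR^n$. The second is the topological monoid
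\[
\cA(\varphi):=\Bigl\{(a,\gamma)~\Big|~a\in\Aff_n,~\gamma\text{ a path in }\Map(\TT^n,\Top(n))\text{ from }1\text{ to }(\varphi\circ a)A_a\varphi^{-1}\Bigr\}~,
\]
with product $(a,\gamma)(b,\delta)=(ab,(\gamma\circ b)\delta)$. It acts on $\sN_n$ through $\Aff_n$. Its group of units $\cA(\varphi)^\times$ is the part lying over $\GL_n(\ZZ)$.

For the standard framing, this monoid is a wreath product. Let $\w\sE_n$ be the monoid of pairs consisting of a matrix $A\in\sE_n(\ZZ)$ and a path in $\Top(n)$ from $1$ to $A$, multiplied pointwise. Its group of units is
\[
\Lambda_n~\simeq~\Omega\bigl(\Top(n)_{/\GL_n(\ZZ)}\bigr)~.
\]
For $M=\w\sE_n$ or $\Lambda_n$, a map $\lambda\colon\TT^n\to M$ lies over a single matrix $A_\lambda$. The \bit{wreath product} $M\wr\TT^n$ is the space $\TT^n\times\Map(\TT^n,M)$ with the product
\[
(p,\lambda)(q,\mu):=\bigl(p+A_\lambda q~,~x\mapsto\lambda(A_\mu x+q)\,\mu(x)\bigr)~.
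\]
The constant maps $\lambda$ form a submonoid $\TT^n\rtimes M$.

\begin{mythm}{B}\label{B}
Let $n\neq4$, and let $\varphi$ be any framing of $\TT^n$. There are equivalences between continuous monoids, and between continuous groups,
\[
\Imm^{\fr}(\TT^n,\varphi)\simeq\cA(\varphi)\ltimes\sN_n
\qquad\text{and}\qquad
\Diff^{\fr}(\TT^n,\varphi)\simeq\cA(\varphi)^\times\ltimes\sN_n~.
\]
In particular,
\[
\Imm^{\fr}(\TT^n)\simeq(\w\sE_n\wr\TT^n)\ltimes\sN_n
\qquad\text{and}\qquad
\Diff^{\fr}(\TT^n)\simeq(\Lambda_n\wr\TT^n)\ltimes\sN_n~.
\]
For $n\leq3$, one may omit $\sN_n$ and replace $\Top(n)$ by $\GL_n(\RR)$.
\end{mythm}

The path-components of $\w\sE_2$ are contractible, so $\TT^2\rtimes\w\sE_2\to\w\sE_2\wr\TT^2$ is an equivalence. This recovers the translation-invariant case of Theorem~X(2) of~\cite{AFH}.

For $n\geq3$, the Steinberg group $\St_n(\ZZ)$ takes the place of the braid group. By~\S10 of~\cite{Mi}, it is the preimage of $\SL_n(\ZZ)$ in the universal cover of $\GL_n^+(\RR)$. We write $z$ for the central element of order two that generates the kernel of $\St_n(\ZZ)\to\SL_n(\ZZ)$.

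\begin{cor}\label{mcg}
For $n=3$ and for $n\geq5$,
\[
\MCG^{\fr}(\TT^n)\cong\St_n(\ZZ)\ltimes\bigl(\Pi_n\times\pi_0\sN_n\bigr)~,
\qquad
\Pi_n:=[\Sigma\TT^n,\Top(n)]_\ast\cong\bigoplus_{k=1}^n\bigl(\pi_{k+1}\Top(n)\bigr)^{\binom nk}~,
\]
where the action on $\Pi_n$ is by precomposition.
\end{cor}

\begin{remark}
For $n\geq6$, the group $\pi_0\sN_n$ is a countably infinite sum of copies of $\ZZ/2$, by Lemma~\ref{cov} and the calculation of $\pi_0\Homeo(\TT^n)$ in~\cite{Ha2,HS}. For $n\geq5$ and $j\leq n+1$, the group $\pi_j\Top(n)$ is an extension of the finite group $\pi_j(\Top/\sO)$ by $\pi_j\sO(n)$, by Lemma~\ref{inj} and Essay~V,~\S5 of~\cite{KS}.
\end{remark}

\subsection{Dimensions two and three}

Let $R\colon\TT\to\SO(2)$ be the standard isomorphism, and let $C_r\subset\TT$ be the subgroup of order $r$. Up to homotopy and diffeomorphism, each framing of $\TT^2$ is $\varphi_r(x,y):=R(rx)$ for a unique $r\geq0$, its \bit{divisibility}. This is Theorem~X(1) of~\cite{AFH}, or Theorem~\ref{A}(1).

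\begin{mythm}{C.1}\label{C1}
For $r\geq1$, the continuous monoid $\Imm^{\fr}(\TT^2,\varphi_r)$ is equivalent to the submonoid
\[
S_r:=\bigl\{(x,y)\mapsto(x+p,~bx+my+q)~\big|~p\in C_r,~q\in\TT,~b\in\ZZ,~m\in\ZZ_{\geq1}\bigr\}\subset\Aff_2~.
\]
In particular, $\Diff^{\fr}(\TT^2,\varphi_r)\simeq(C_r\times\TT)\rtimes\ZZ$ and $\MCG^{\fr}(\TT^2,\varphi_r)\cong\ZZ/r\times\ZZ$.
\end{mythm}

\begin{remark}
For these framings, the arXiv version of~\cite{AFH} states the answer $(\TT^2\rtimes\ZZ)\times\ZZ$. The argument in \S1.3 there treats the translation action on $\Fr(\TT^2)$ as trivial. However, translating $\varphi_r$ once around the first circle rotates its value at the origin $r$ times, so $\partial_{\varphi_r}\neq0$. The results of~\cite{AFH} on invariant framings are unaffected.
\end{remark}

We turn to $\TT^3$. An element of $\St_3(\ZZ)$ acts on vectors through its image in $\SL_3(\ZZ)$. Let $\Pi:=\ZZ^3\oplus\ZZ/2$, with the right action $(v,\epsilon)g:=(g^{-1}v,\epsilon)$. For $w\in\ZZ^3$, put $\langle w\rangle:=(w,\gcd(w)\bmod2)\in\Pi$. For an integer row vector $\alpha$, put
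\[
\Gamma_\alpha:=\{g\in\St_3(\ZZ)\mid\alpha g\equiv\alpha\bmod2\}~,\qquad c(g):=\tfrac12(\alpha g-\alpha)~.
\]
Let $Q_\alpha$ be the set $\Gamma_\alpha\times\Pi$ with the product
\begin{equation}\label{law}
(g,\xi)(h,\xi'):=\Bigl(gh~,~\xi h+\xi'+\bigl\langle(c(g)h)\times c(h)\bigr\rangle\Bigr)~,
\end{equation}
where the cross product of two rows is read as a column.

\begin{mythm}{C.2}\label{C2}
\begin{enumerate}
\item[~]
\item Homotopy classes of positively oriented framings of $\TT^3$ are in bijection with pairs $(d,\ov\alpha)\in\ZZ\times\mathsf{Hom}(\ZZ^3,\ZZ/2)$. Here $2d$ is the degree of the corresponding map $\TT^3\to\SO(3)$, and $\ov\alpha$ is its effect on $\pi_1$. The integer $d$, together with whether $\ov\alpha$ vanishes, defines a bijection $\pi_0\cM^{\fr}(\TT^3)\cong\ZZ\times\{0,1\}$.

\item Let $\varphi$ have invariants $(d,\ov\alpha)$. The image of $\Imm^{\fr}(\TT^3,\varphi)\to\sE_3(\ZZ)$ consists of those $A$ with $\det A>0$, $\ov\alpha A=\ov\alpha$, and $d\det A=d$. So $\Imm^{\fr}(\TT^3,\varphi)=\Diff^{\fr}(\TT^3,\varphi)$ if $d\neq0$.

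\item For any integer lift $\alpha$ of $\ov\alpha$, the product~(\ref{law}) makes $Q_\alpha$ a group, and
\[
\MCG^{\fr}(\TT^3,\varphi)~\cong~Q_\alpha\Big/\bigl\{\bigl(z^{\alpha v},(dv,0)\bigr)\mid v\in\ZZ^3\bigr\}~.
\]
For $\ov\alpha=0$, this group is $\bigl(\St_3(\ZZ)\ltimes(\ZZ/d\ZZ)^3\bigr)\times\ZZ/2$.
\end{enumerate}
\end{mythm}

Note that $\Lambda_3\simeq\Omega\bigl(\SL_3(\RR)_{/\SL_3(\ZZ)}\bigr)$. Conjecture~1 of~\cite{AFH} predicts that the continuous group $\Diff^{\fr}(\TT^3)$ is equivalent to
\begin{equation}\label{conj}
(\TT^3\rtimes\Lambda_3)\times(\Omega^2\Sp^3\times\Omega^3\Sp^3)^3\times\Omega^4\Sp^3~,
\end{equation}
and that $\MCG^{\fr}(\TT^3)$ is a central extension of $\SL_3(\ZZ)$ by $\ZZ^3\times(\ZZ/2)^2$. By Theorem~\ref{B}, the correct group is $\Lambda_3\wr\TT^3$. The two compare as follows.

\begin{cor}\label{disproof}
\begin{enumerate}
\item[~]
\item The underlying spaces of $\Diff^{\fr}(\TT^3)$ and of~(\ref{conj}) are equivalent.
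\item The center of $\MCG^{\fr}(\TT^3)$ has order four. So both assertions of the conjecture are false.
\item The identity component of $\Diff^{\fr}(\TT^3)$ is not homotopy-commutative, whereas that of~(\ref{conj}) is. Moreover, $\TT^3\rtimes\Lambda_3$ is not a retract of $\Diff^{\fr}(\TT^3)$ among continuous groups.
\end{enumerate}
\end{cor}

\subsection{Symmetries of iterated Hochschild homology}

Let $X$ be an $\mathcal E_n$-algebra in a $\otimes$-presentable symmetric monoidal $\infty$-category. The pushforward formula of~\cite{AF} identifies its $n$-fold iterated Hochschild homology with the factorization homology $\int_{\TT^n}X$, on which $\Diff^{\fr}(\TT^n)$ acts by functoriality. So Theorem~\ref{B} immediately extends Theorem~Y.1 of~\cite{AFH}.

\begin{cor}
For $n\neq4$, the continuous group $(\Lambda_n\wr\TT^n)\ltimes\sN_n$ acts on the $n$-fold iterated Hochschild homology of $X$, naturally in $X$.
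\end{cor}

\subsection{Remarks on earlier work, and on what remains}

The method of~\cite{AFH} is to replace diffeomorphisms by affine maps. As suggested there, Hatcher's theorems~\cite{Ha1,Ha3} permit this in dimension three. In high dimensions we combine two other known ideas. First, by smoothing theory, framed diffeomorphisms are the same as framed homeomorphisms; see~\cite{KRW} for a use of this principle. Second, the topological tangent bundle of a non-positively curved manifold can be read off at infinity in its universal cover. This appears in Ferry--Weinberger~\cite{FW} and, for bundles, in Bustamante--Farrell--Jiang~\cite{BFJ}. Lemma~\ref{rescale} is an elementary form of this second idea that is strictly compatible with composition, which is what lets us identify monoid structures. The group $\St_n(\ZZ)$ also enters, through twisting a collar of a disk as in~\S\ref{s.C2}, in the calculation of mapping class groups of exotic tori by Bustamante--Krannich--Kupers--Tshishiku~\cite{BKKT}.

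We do not determine the homotopy type of $\Diff^{\fr}(\TT^4)$; in dimension four we prove only Theorem~\ref{A}. For $n\geq5$, the homotopy types of $\sN_n$ and $\Omega\Top(n)$ are not completely known. Any description of $\Diff^{\fr}(\TT^n)$ must account for both, since Theorem~\ref{B} exhibits each as a retract of its underlying space.

\section{Moduli and isogeny of framed $n$-tori}

\subsection{Self-coverings of tori}

Let $\Cov(\TT^n)$ be the monoid of continuous self-coverings of $\TT^n$, with the compact-open topology. Each $f\in\Cov(\TT^n)$ lifts to a homeomorphism $\w f$ of $\RR^n$, unique up to adding an integer vector, and $\w f(x+m)=\w f(x)+A_fm$ for $m\in\ZZ^n$. Therefore
\begin{equation}\label{ab}
f=a_f+b_f~,\qquad\text{where}\quad a_f(x):=f(0)+A_fx~,\quad b_f:=\w f-\w f(0)-A_f~.
\end{equation}
Here $a_f\in\Aff_n$, and $b_f$ is periodic, so it is a map $\TT^n\to\RR^n$. Both depend continuously on $f$. For $h\in\sN_n$, write $\ov h$ for the induced homeomorphism of $\TT^n$.

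\begin{lemma}\label{cov}
The map $\Aff_n\ltimes\sN_n\to\Cov(\TT^n)$, $(a,h)\mapsto a\ov h$, is a homomorphism and an equivalence.
\end{lemma}

\begin{proof}
It is a homomorphism because $\ov h\,a=a\,\ov{h^a}$. The map $(a,h)\mapsto(a\ov h,h(0))$ is a homeomorphism onto $\Cov(\TT^n)\times\RR^n$. Indeed, its inverse carries $(f,v)$ to the pair
\[
a(x)=f(0)+A_f(x-v)~,\qquad h=v+A_f^{-1}\bigl(\w f-\w f(0)\bigr)~.\qedhere
\]
\end{proof}

\begin{observation}\label{low}
For $n\leq3$, the inclusions $\TT^n\rtimes\GL_n(\ZZ)\subset\Diff(\TT^n)\subset\Homeo(\TT^n)$ and $\GL_n(\RR)\subset\Top(n)$ are equivalences. This is classical for $n\leq2$, and is due to Hatcher~\cite{Ha1,Ha3} for $n=3$. So Lemma~\ref{cov} shows that $\sN_n$ is weakly contractible for $n\leq3$.
\end{observation}

\subsection{Framings and cocycles}\label{s.cocycles}

Let $M$ be a topological monoid acting continuously on $\TT^n$, and let $G$ be a topological group. A \bit{cocycle} is a continuous map $c\colon M\to\Map(\TT^n,G)$ such that
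\[
c(fg)=\bigl(c(f)\circ g\bigr)\,c(g)~.
\]
It defines a right action $\varphi\cdot f:=(\varphi\circ f)\,c(f)$ on $\Map(\TT^n,G)$. For each $\varphi$, the formula $c^\varphi(f):=(\varphi\cdot f)\varphi^{-1}$ defines another cocycle.

\begin{definition}
The topological monoid $M[c,\varphi]$ consists of the pairs $(f,\gamma)$, where $f\in M$ and $\gamma$ is a path in $\Map(\TT^n,G)$ from $1$ to $c^\varphi(f)$. Its product is $(f,\gamma)(g,\delta):=(fg,(\gamma\circ g)\delta)$.
\end{definition}

Replacing $\gamma$ by $\gamma\varphi$ identifies $M[c,\varphi]$ with the homotopy-fiber over $\varphi$ of the orbit map $f\mapsto\varphi\cdot f$. By the chain rule the derivative is a cocycle, and
\[
\Imm^{\fr}(\TT^n,\varphi)=\Imm(\TT^n)[\sD,\varphi]~.
\]
This presents the usual composition of framed maps. To see this, trivialize the tangent bundle by $\varphi$. Its bundle self-maps then form the monoid $W=\Map(\TT^n,\TT^n)\ltimes\Map(\TT^n,\GL_n(\RR))$, and differentiation is $f\mapsto(f,\sD^\varphi f)$. As in~\cite{AF}, the monoid of framed maps is the pullback of $\Imm(\TT^n)\to W\leftarrow\Map(\TT^n,\TT^n)$. In the path-space model of this pullback, $\Imm(\TT^n)[\sD,\varphi]$ is the submonoid where the path in $\Map(\TT^n,\TT^n)$ is constant, and this is a deformation retract.

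\begin{observation}\label{formal}
\begin{enumerate}
\item[~]
\item The projection $M[c,\varphi]\to M$ is a fibration. A homomorphism $M'\to M$, or $G\to G'$, that is an equivalence induces an equivalence on the monoids $M[c,\varphi]$.
\item A homotopy of cocycles $(c_t)_{t\in[0,1]}$ gives an equivalence $M[c_0,\varphi]\simeq M[c_1,\varphi]$ of continuous monoids over $M$. Indeed, it is a single cocycle valued in $\Map([0,1],G)$, and (1) applies to both evaluations at endpoints.
\item Represent elements of $M[c,\varphi]$ as pairs $(f,\gamma)$ with $\gamma$ a path from $\varphi$ to $\varphi\cdot f$. Then the product on $\pi_0$ is given by concatenation:
\[
(f,\gamma)(g,\delta)=\bigl(fg,~\delta\ast(\gamma\cdot g)\bigr)~.
\]
Indeed, the square $(s,t)\mapsto((\gamma_s\varphi^{-1})\circ g)\,\delta_t$ has the pointwise product as its diagonal, and this concatenation along two of its sides.
\end{enumerate}
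\end{observation}

\subsection{Rescaling the derivative}

For $f\in\Cov(\TT^n)$, $x\in\TT^n$, and $0<t<\infty$, define $\Delta_tf(x)\in\Top(n)$ by
\[
\Delta_tf(x)(v):=\frac{\w f(\w x+tv)-\w f(\w x)}{t}~.
\]
This is independent of the lifts $\w f$ and $\w x$. Put $\Delta_\infty f(x):=A_f$. For $f\in\Imm(\TT^n)$, put $\Delta_0f:=\sD f$.

\begin{lemma}\label{rescale}
The $\Delta_t$ form a continuous family of $\Top(n)$-valued cocycles on $\Cov(\TT^n)$ for $t\in(0,\infty]$, and on $\Imm(\TT^n)$ for $t\in[0,\infty]$. On $\Aff_n$ this family is constant.
\end{lemma}

\begin{proof}
For $0<t<\infty$, we have $\w g(\w x)+t\Delta_tg(x)(v)=\w g(\w x+tv)$. Hence
\[
\Delta_tf(gx)\bigl(\Delta_tg(x)(v)\bigr)=\frac{\w f\w g(\w x+tv)-\w f\w g(\w x)}{t}=\Delta_t(fg)(x)(v)~.
\]
The cocycle identity is clear for $t=0,\infty$. For continuity, it suffices that $\Delta_tf(x)(v)$ be jointly continuous in $(t,f,x,v)$. Only the endpoints need an argument. There we use, respectively,
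\[
\bigl|\Delta_tf(x)(v)-A_fv\bigr|\leq\frac{2\sup|b_f|}{t}
\qquad\text{and}\qquad
\Delta_tf(x)(v)=\int_0^1\sD f(x+stv)\,v\,ds~.
\]
The last assertion holds because $b_f=0$ when $f$ is affine.
\end{proof}

In this notation, $\cA(\varphi)=\Aff_n[\Delta_\infty,\varphi]$.

\subsection{Proof of Theorem~\ref{A}}

Consider the two maps $\Imm(\TT^n)\to\Fr(\TT^n)$ given by $f\mapsto f^\ast\varphi$ and $f\mapsto a_f^\ast\varphi$. After composing with the inclusion $\Fr(\TT^n)\to\Map(\TT^n,\Top(n))$, they are joined by the homotopy
\[
(\varphi\circ f)\,\Delta_tf\quad(0\leq t\leq\infty)~,\qquad\text{followed by}\qquad\bigl(\varphi\circ(a_f+(1-s)b_f)\bigr)A_f\quad(0\leq s\leq1)~.
\]
This homotopy is stationary at $f=\id$. By Corollary~\ref{injmap}, the inclusion is injective on $\pi_0$ and on $\pi_1$. So the two maps agree on $\pi_0$, and on $\pi_1$ based at $\id$.

Since $a_f$ is joined to $A_f$ in $\Aff_n$, agreement on $\pi_0$ gives $f^\ast\varphi\simeq A_f^\ast\varphi$. Thus $\pi_0\cM^{\fr}(\TT^n)$ is the set of $\GL_n(\ZZ)$-orbits in $\pi_0\Fr(\TT^n)$. Matrices of determinant $-1$ exchange the two orientations, so this is the set of $\SL_n(\ZZ)$-orbits of classes of positively oriented framings. For $\det A>0$ we have $A^\ast\varphi\simeq\varphi\circ A$, because $\GL_n^+(\RR)$ is connected. This proves~(1).

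Agreement on $\pi_1$ shows that the first map in the exact sequence
\[
\pi_1\Diff(\TT^n)\to\pi_1(\Fr(\TT^n),\varphi)\to\MCG^{\fr}(\TT^n,\varphi)\to\pi_0\Diff(\TT^n)\to\pi_0\Fr(\TT^n)
\]
has image $\partial_\varphi(\ZZ^n)$. Together with (1), this gives the short exact sequence in~(2). Finally, $\partial_{\varphi_0}=0$, and $\pi_1\Fr(\TT^n)$ is given by~(\ref{split}). \qed

\subsection{Proof of Theorem~\ref{B} and Corollary~\ref{mcg}}

We use smoothing theory in the following form.

\begin{theorem}[\S4 of~\cite{BL1}; Essay~V of~\cite{KS}; with~\cite{Ha3} for $n=3$]\label{smoothing}
Let $V$ be a closed smooth manifold of dimension $n\neq4$. Differentiation defines a pullback square
\[
\xymatrix{
\Diff(V)\ar[r]\ar[d]&\Homeo(V)\ar[d]\\
\{\text{bundle self-maps of the tangent bundle}\}\ar[r]&\{\text{bundle self-maps of the tangent microbundle}\}.
}
\]
Equivalently, $\Homeo(V)/\Diff(V)$ maps by an equivalence onto a union of path-components of the space of vector bundle structures on the tangent microbundle.
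\end{theorem}

Let $\sP$ be the group of paths $[0,1]\to\Top(n)$ that start in $\GL_n(\RR)$. Then $\ev_0\colon\sP\to\GL_n(\RR)$ is an equivalence, and $\ev_1\colon\sP\to\Top(n)$ is a fibration. The family $\Delta_{[0,1]}:=(\Delta_t)_{0\leq t\leq1}$ is a $\sP$-valued cocycle on $\Imm(\TT^n)$. We regard a framing as a map to $\sP$ through constant paths.

\begin{lemma}\label{top}
For $n\neq4$, both of the following homomorphisms are equivalences:
\[
\Imm^{\fr}(\TT^n,\varphi)\xla{~\ev_0~}\Imm(\TT^n)[\Delta_{[0,1]},\varphi]\xra{~\ev_1~}\Cov(\TT^n)[\Delta_1,\varphi]~.
\]
\end{lemma}

\begin{proof}
The left map is an equivalence by Observation~\ref{formal}(1). For the right map, we first show that the commutative square
\begin{equation}\label{sq}
\vcenter{\xymatrix{
\Imm(\TT^n)\ar[r]\ar[d]_{\Delta_{[0,1]}}&\Cov(\TT^n)\ar[d]^{\Delta_1}\\
\Map(\TT^n,\sP)\ar[r]^-{\ev_1}&\Map(\TT^n,\Top(n))
}}
\end{equation}
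is a pullback. We check this for one matrix $A$ at a time, indicating by a subscript the subspaces where $A_f=A$.

The map $(x,v)\mapsto(x,x+v)$ trivializes the tangent microbundle of $\TT^n$. By Kister's theorem~\cite{Ki}, its space of bundle self-maps is then equivalent to $\Map(\TT^n,\TT^n)\times\Map(\TT^n,\Top(n))$. The derivative of a homeomorphism $f$ is the germ of $f\times f$ along the diagonal, which in these coordinates is $(f,\Delta_1f)$. For smooth $f$, the path $\Delta_{[0,1]}f$ is the usual linearization of this germ. So Theorem~\ref{smoothing}, after cancelling the factor $\Map(\TT^n,\TT^n)$ from its bottom row, gives the case $A=1$.

For general $A$, the map $f\mapsto\bigl(f(0),A^{-1}(\w f-\w f(0))\bigr)$ identifies $\Cov(\TT^n)_A$ with $\TT^n\times\{h\in\sN_n\mid h(0)=0\}$. It identifies $\Imm(\TT^n)_A$ with the analogous product in which $h$ is a diffeomorphism. In these coordinates, postcomposition $g\mapsto A\circ g$ is $A\times\id$. So postcomposition is a surjection $\Cov(\TT^n)_1\to\Cov(\TT^n)_A$, and it identifies the homotopy-fibers of the top map of~(\ref{sq}) over $g$ and over $A\circ g$. Since $\Delta_t(A\circ g)=A\,\Delta_tg$, it covers left multiplication by $A$ on the bottom row, which is a homeomorphism. The case of $A$ thus follows from the case $A=1$.

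The bottom map of~(\ref{sq}) is a fibration. So we have shown that $\Imm(\TT^n)$ maps by an equivalence to the space of pairs $(f,u)\in\Cov(\TT^n)\times\Map(\TT^n,\sP)$ with $\ev_1u=\Delta_1f$. The map $(f,u)\mapsto(f,(\varphi\circ f)u\varphi^{-1})$ is a homeomorphism from this space to the space of pairs with $\ev_1u=\Delta_1^\varphi f$. Hence~(\ref{sq}) remains a pullback when its vertical maps are replaced by $\Delta_{[0,1]}^\varphi$ and $\Delta_1^\varphi$. Taking vertical homotopy-fibers over $1$ proves the lemma.
\end{proof}

The next lemma removes the dependence of the cocycle $\Delta_\infty^\varphi$ on $\sN_n$.

\begin{lemma}\label{untwist}
For every $n$, there is an equivalence $(\Aff_n\ltimes\sN_n)[\Delta_\infty,\varphi]\simeq\cA(\varphi)\ltimes\sN_n$ of continuous monoids over $\Aff_n\ltimes\sN_n$.
\end{lemma}

\begin{proof}
Let $\sN'$ be the monoid of all continuous self-maps of $\RR^n$ that commute with integer translations. It is convex, hence contractible. The formulas used for $\sN_n$ define a monoid $\Aff_n\ltimes\sN'$ acting on $\TT^n$, with the cocycle $\Delta_\infty(a,h):=A_a$. Put $\cA':=(\Aff_n\ltimes\sN')[\Delta_\infty,\varphi]$, and let it act on $\sN_n$ through its projection to $\Aff_n$. There are homomorphisms
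\[
(\Aff_n\ltimes\sN_n)[\Delta_\infty,\varphi]\longrightarrow\cA'\ltimes\sN_n\longleftarrow\cA(\varphi)\ltimes\sN_n~,
\]
given by $(a,h,\gamma)\mapsto((a,h,\gamma),h)$ and $((a,\gamma),h)\mapsto((a,\id,\gamma),h)$. As maps of spaces, they are the base-changes, along the fibration $\cA'\times\sN_n\to\Aff_n\times\sN'\times\sN_n$, of the maps $(a,h)\mapsto(a,h,h)$ and $(a,h)\mapsto(a,\id,h)$ from $\Aff_n\times\sN_n$. These two maps are equivalences because $\sN'$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We have equivalences among continuous monoids over $\Cov(\TT^n)$:
\begin{align*}
\Imm^{\fr}(\TT^n,\varphi)
&~\simeq~\Cov(\TT^n)[\Delta_1,\varphi]&&\text{(Lemma~\ref{top})}\\
&~\simeq~\Cov(\TT^n)[\Delta_\infty,\varphi]&&\text{(Lemma~\ref{rescale}, Observation~\ref{formal}(2))}\\
&~\simeq~(\Aff_n\ltimes\sN_n)[\Delta_\infty,\varphi]&&\text{(Lemma~\ref{cov}, Observation~\ref{formal}(1))}\\
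&~\simeq~\cA(\varphi)\ltimes\sN_n&&\text{(Lemma~\ref{untwist}).}
\end{align*}
Restricting to the parts over $\GL_n(\ZZ)$ gives the statement for diffeomorphisms. For $\varphi=\varphi_0$ and $a(x)=Ax+p$, the assignment $(a,\gamma)\mapsto\bigl(p,~x\mapsto(A,\gamma(x))\bigr)$ is an isomorphism $\cA(\varphi_0)\cong\w\sE_n\wr\TT^n$. The last assertion follows from Observations~\ref{low} and~\ref{formal}(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mcg}]
The inclusion $\GL_n(\RR)\subset\Top(n)$ is an isomorphism on $\pi_0$ and $\pi_1$ (Essay~V,~\S5 of~\cite{KS}). So $\pi_0\Lambda_n\cong\St_n(\ZZ)$.

Since $\TT^n$ is connected, $\Lambda_n\wr\TT^n$ has the same $\pi_0$ as its subgroup where $p=0$. On this subgroup, $\lambda\mapsto\lambda(0)$ is a homomorphism to $\Lambda_n$. It is split by the constant maps, and its kernel is $\Map_\ast(\TT^n,\Omega\Top(n))$, whose group of components is $\Pi_n$. Conjugation by $(A,\gamma)\in\Lambda_n$ carries an element $\ell$ of this kernel to $\gamma^{-1}(\ell\circ A)\gamma$. Shrinking $\gamma$ to its initial point deforms this to $\ell\circ A$. So $\pi_0(\Lambda_n\wr\TT^n)\cong\St_n(\ZZ)\ltimes\Pi_n$. This group acts on $\pi_0\sN_n$ through $\SL_n(\ZZ)$, and $\Pi_n$ is computed by~(\ref{split}). Now apply Theorem~\ref{B}.
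\end{proof}

\section{Framed tori of dimensions two and three}

In this section we form $\cA(\varphi)$ and $\Lambda_n$ using $\GL_n(\RR)$ in place of $\Top(n)$, as Theorem~\ref{B} permits.

\subsection{Proof of Theorem~\ref{C1}}

Write $\varphi=\varphi_r$. We have $A^\ast\varphi\simeq\varphi$ exactly when $\det A>0$ and $(r,0)A=(r,0)$. That is, $A=\left[\begin{smallmatrix}1&0\\b&m\end{smallmatrix}\right]$ with $m\geq1$.

Let $B\subset\GL_2^+(\RR)$ be the contractible group of lower triangular matrices with positive diagonal. Let $\w S_r$ be the monoid of pairs $(a,\lambda)$, with $a\in S_r$ and $\lambda$ a path in $B$ from $1$ to $A_a$. The projection $\w S_r\to S_r$ is an equivalence. Since $\varphi\circ a=\varphi$ for $a\in S_r$, there is a homomorphism
\begin{equation}\label{Sr}
\w S_r\longrightarrow\cA(\varphi)~,\qquad(a,\lambda)\longmapsto(a,\varphi\lambda\varphi^{-1})~.
\end{equation}

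Fix $A$ as above. The part of $\cA(\varphi)$ over $A$ is the homotopy-fiber over $1$ of the map $(p,q)\mapsto\varphi R(rp)A\varphi^{-1}$ from $\TT^2$ to the identity component of $\Map(\TT^2,\GL_2(\RR))$. The map $u\mapsto u(0)B$ is an equivalence from this component to $\GL_2^+(\RR)/B\cong\SO(2)$. The composite $\TT^2\to\SO(2)$ is the fiber bundle $(p,q)\mapsto R(rp)$, with fiber $C_r\times\TT$. The paths $\varphi\lambda\varphi^{-1}$ become constant in $\SO(2)$. So, over $A$, the map~(\ref{Sr}) is identified with the inclusion of the fiber of this bundle into its homotopy-fiber, which is an equivalence. Now apply Theorem~\ref{B}. The units of $S_r$ are given by $m=1$, and $(p,b)$ identifies their group of components with $C_r\times\ZZ$. \qed

\subsection{Framings of the 3-torus}

Regard $\Sp^3$ as the unit quaternions and $\RR^3$ as the imaginary quaternions. Let $\Ad\colon\Sp^3\to\SO(3)$ be the double cover. From now on $R(t):=\Ad(e^{\pi it})$, for $t\in\TT$; this loop generates $\pi_1\SO(3)$.

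Fix a small round ball $\DD\subset\TT^3$ centered at $0$. Inside $\DD\smallsetminus\{0\}$, fix a closed ball of radius $\varepsilon$ whose center $x_0$ lies on the $i$-axis. Define $k\colon\TT^3\to\Sp^3$ by $k(x_0+y):=-\exp(\pi y/\varepsilon)$ for $|y|\leq\varepsilon$, and $k:=1$ elsewhere. Orient $\Sp^3$ and $\SO(3)$ so that $k$ has degree $1$ and $\Ad$ has degree $2$. For $d\in\ZZ$ and an integer row vector $\alpha$, define based maps $\TT^3\to\SO(3)$ by
\[
\rho(x):=R(\alpha x)~,\qquad\kappa(x):=\Ad\bigl(k(x)^d\bigr)~,\qquad\varphi_{d,\alpha}:=\rho\,\kappa~.
\]
By construction,
\begin{equation}\label{equiv}
\kappa(R(t)x)=R(t)\kappa(x)R(t)^{-1}\qquad\text{for }x\in\DD~.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{C2}(1) and (2)]
The effect on $\pi_1$ of a map $\TT^3\to\SO(3)$ is additive under pointwise products. So is its degree, because $H^3(\SO(3);\QQ)$ is primitive. Thus $\varphi_{d,\alpha}$ has invariants $(d,\ov\alpha)$.

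Conversely, given $\varphi\colon\TT^3\to\SO(3)$, choose any integer lift $\alpha$ of its effect on $\pi_1$. Then $\rho^{-1}\varphi$ lifts to $\Sp^3$. By Hopf's theorem the lift is homotopic to some $k^d$, so $\varphi\simeq\varphi_{d,\alpha}$. This gives the first bijection.

A matrix $A$ with $\det A>0$ acts on the invariants by $(d,\ov\alpha)\mapsto(d\det A,\ov\alpha A)$, and $\SL_3(\ZZ)$ is transitive on the non-zero $\ov\alpha$. The remaining assertions follow from Theorem~\ref{A}(1).
\end{proof}

Put $F:=\Map(\TT^3,\GL_3^+(\RR))$, and let $F_\ast\subset F$ be the subgroup of based maps. Lifting along $\Ad$, and using that $\Sp^3$ is 2-connected, gives
\[
\pi_1(F_\ast,1)\cong[\Sigma\TT^3,\Sp^3]_\ast\cong\pi_1\bigl(\Map(\TT^3,\Sp^3),1\bigr)~.
\]

\begin{lemma}\label{PT}
There is an $\SL_3(\ZZ)$-equivariant isomorphism $[\Sigma\TT^3,\Sp^3]_\ast\cong\Pi$ with the following properties.
\begin{enumerate}
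\item Let $\theta$ generate $[\Sigma\TT^2,\Sp^3]_\ast\cong\ZZ$. For integer row vectors $c,c'$, the pullback of $\theta$ along $(c,c')\colon\TT^3\to\TT^2$ is $\pm\langle c\times c'\rangle$, with a sign independent of $c,c'$.
\item For $v\in\ZZ^3$, the loop $t\mapsto k^d(-+tv)\,k^{-d}$ has class $(\pm dv,0)$, with a sign independent of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Sigma\TT^3$ has dimension $4$, Freudenthal's theorem identifies $[\Sigma\TT^3,\Sp^3]_\ast$ with the stable cohomotopy group $\pi^2_s(\TT^3)$. The Pontryagin--Thom construction, with the standard framing of $\TT^3$, identifies this with the framed bordism group
\[
\Omega_1^{\fr}(\TT^3)\cong H_1(\TT^3)\oplus\Omega_1^{\fr}=\Pi~.
\]
The first coordinate is Poincar\'e dual to the pullback of the fundamental class of $\Sp^3$, regarded in $H^3(\Sigma\TT^3)\cong H^2(\TT^3)$. Precomposition with $A\in\SL_3(\ZZ)$ replaces a framed 1-manifold by its preimage. This applies $A^{-1}$ to its homology class. Its class in $\Omega_1^{\fr}$ is unchanged, because $A^\ast\varphi_0\simeq\varphi_0$. So the isomorphism is equivariant.

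(1) The class $\theta$ corresponds to a single framed point of $\TT^2$. Put $w=c\times c'$. The preimage of a generic point is Poincar\'e dual to $c\cup c'$, so its homology class is $w$, up to a fixed sign. It consists of $\gcd(w)$ parallel circles, and is empty if $w=0$. Each circle has a translation-invariant normal framing. So each carries the Lie group framing, which is the non-zero element of $\Omega_1^{\fr}$.

(2) The class of this loop is a homomorphism $\delta\colon\ZZ^3\to\Pi$ that depends only on the homotopy class of $k^d$. That class is fixed by $\SL_3(\ZZ)$, so $\delta(v)A=\delta(A^{-1}v)$. The second coordinate of $\delta$ is therefore an invariant homomorphism $\ZZ^3\to\ZZ/2$, hence zero. For the first coordinate, let $\omega$ be the volume class of $\TT^3$. The fundamental class of $\Sp^3$ is primitive, so its pullback along $(t,x)\mapsto k^d(x+tv)k^{-d}(x)$ is $d$ times the class of $dt\wedge\iota_v\omega$. The class $\iota_v\omega$ is Poincar\'e dual to $v$.
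\end{proof}

\subsection{Proof of Theorem~\ref{C2}(3)}\label{s.C2}

We may take $\varphi=\rho\kappa$. Let $Q:=\pi_0\bigl(\SL_3(\ZZ)[\sD,\varphi]\bigr)$. It is an extension of the stabilizer of $\ov\alpha$ in $\SL_3(\ZZ)$ by $\pi_1(F,\varphi)$. Comparing with Theorem~\ref{A}(2), and using $\pi_0\Diff(\TT^3)\cong\GL_3(\ZZ)$, gives
\begin{equation}\label{quot}
\MCG^{\fr}(\TT^3,\varphi)\cong Q/\partial_\varphi(\ZZ^3)~.
\end{equation}

Under the homeomorphism $F_\ast\times\GL_3^+(\RR)\cong F$, $(\psi,B)\mapsto\psi B$, a matrix $A$ acts by $(\psi,B)\mapsto(\psi\circ A,BA)$. A homotopy class of paths in $\GL^+_3(\RR)$ from $1$ to $A$ is an element $g\in\St_3(\ZZ)$ over $A$. We write $A_g$ for this matrix, and $\psi g:=\psi\circ A_g$. By Observation~\ref{formal}(3), $Q$ is thus the group of pairs $(g,[\gamma])$, where $g\in\Gamma_\alpha$ and $\gamma$ is a path in $F_\ast$ from $\varphi$ to $\varphi g$, with product
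\[
(g,[\gamma])(h,[\delta])=\bigl(gh,[\delta\ast(\gamma h)]\bigr)~.
\]
We identify $\Pi$ with $\pi_1(F_\ast,\varphi)$ by $\ell\mapsto\rho\ell\kappa$. We now choose a path for each $g$, treating the factors $\kappa$ and $\rho$ separately.

\medskip\noindent{\bf Step 1: paths for $\kappa$.}
The group $\Diff(\TT^3~\mathsf{rel}~\DD)$ is equivalent to the homotopy-fiber of the derivative at the origin, $\Diff(\TT^3~\mathsf{rel}~0)\to\GL_3(\RR)$. The source of this map is equivalent to $\GL_3(\ZZ)$, by Observation~\ref{low}. So $\pi_0\Diff(\TT^3~\mathsf{rel}~\DD)\cong\St_3(\ZZ)$ over $\SL_3(\ZZ)$.

For each $g\in\St_3(\ZZ)$, choose a representative $f_g$, and a path $u_g$ in $\Map_\ast(\TT^3,\TT^3)$ from $f_g$ to $A_g$. Every diffeomorphism rel $\DD$ fixes $\kappa$, since $\kappa=1$ outside $\DD$. So $\sigma_g:=\kappa\circ u_g$ is a path from $\kappa$ to $\kappa g$. Now $\sigma_h\ast(\sigma_gh)$ is the composite of $\kappa$ with the path $(f_gu_h)\ast(u_gA_h)$ from $f_gf_h$ to $A_{gh}$. Moreover $f_gf_h$ is isotopic rel $\DD$ to $f_{gh}$, and the components of $\Map_\ast(\TT^3,\TT^3)$ are contractible. Therefore
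\begin{equation}\label{sigma}
\sigma_h\ast(\sigma_gh)\simeq\sigma_{gh}\qquad\text{rel endpoints.}
\end{equation}
For $g=z$, we may take $u_z$ to be an isotopy, ending at the identity, that restricts on $\DD$ to the loop of rotations $R(s)$. Then~(\ref{equiv}) gives
\begin{equation}\label{sigmaz}
\sigma_z(s)=R(s)\,\kappa\,R(s)^{-1}~.
\end{equation}

\medskip\noindent{\bf Step 2: paths for $\rho$.}
Put $e(t):=e^{2\pi it}$. This circle bounds the disk $H:=\{u+rj\in\Sp^3\mid u\in\CC,~r\geq0\}$. Choose a based homotopy $\nu_s\colon\TT\to H$ from $\nu_0=1$ to $\nu_1=e$. For $g\in\Gamma_\alpha$ we have $\rho g=\rho\,\Ad(e\circ c(g))$. So
\[
\tau_g(s):=\rho\,\Ad\bigl(\nu_s\circ c(g)\bigr)
\]
is a path from $\rho$ to $\rho g$. Since $c(gh)=c(g)h+c(h)$, we have an equality of loops
\begin{equation}\label{tau}
\tau_h\ast(\tau_gh)\ast\ov{\tau_{gh}}=\rho\,\Ad\bigl(\theta\circ(c(g)h,c(h))\bigr)~.
\end{equation}
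Here the bar reverses a path, and $\theta$ is the loop in $\Map_\ast(\TT^2,\Sp^3)$ obtained by concatenating the three paths whose values at $(x,y)$ are
\[
\nu_s(y)~,\qquad e(y)\nu_s(x)~,\qquad\nu_{1-s}(x+y)~.
\]
We compute the degree of $\theta\colon\Sigma\TT^2\to\Sp^3$ over the point $-j\notin H$. The first and third paths stay in $H$, so only the second contributes. The map $\nu$ has degree $\pm1$ over the interior of $H$. Multiplication, $(y,u+rj)\mapsto e(y)u+re(y)j$, is a homeomorphism from $\TT\times\operatorname{int}H$ to $\Sp^3\smallsetminus\partial H$. So $\theta$ has degree $\pm1$, and generates $[\Sigma\TT^2,\Sp^3]_\ast$.

\medskip\noindent{\bf Step 3: the group law.}
Let $\gamma_g:=\tau_g\sigma_g$ be the pointwise product, a path from $\varphi$ to $\varphi g$. Then
\[
\Gamma_\alpha\times\Pi\longrightarrow Q~,\qquad(g,[\ell])\longmapsto\bigl(g,[(\rho\ell\kappa)\ast\gamma_g]\bigr)
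\]
is a bijection. The family of loops $\tau_h(s)\,(\ell h)\,\sigma_h(s)$ shows that $\gamma_h\ast((\rho\ell\kappa)h)\simeq(\rho(\ell h)\kappa)\ast\gamma_h$. So in these coordinates the product is
\[
(g,\xi)(h,\xi')=\Bigl(gh~,~\xi h+\xi'+\bigl[\gamma_h\ast(\gamma_gh)\ast\ov{\gamma_{gh}}\bigr]\Bigr)~.
\]
The bracketed loop is the pointwise product of the loop~(\ref{tau}) with the corresponding loop for $\sigma$, which is null-homotopic by~(\ref{sigma}). By Lemma~\ref{PT}(1), its class is $\pm\langle(c(g)h)\times c(h)\rangle$, with a fixed sign. After negating the coordinate $\Pi$ if necessary, this is the product~(\ref{law}). Thus $Q_\alpha$ is a group isomorphic to $Q$.

\medskip\noindent{\bf Step 4: translations.}
Since $c(z)=0$, the path $\tau_z$ is constant. By~(\ref{sigmaz}), the element $(z,0)$ is therefore the loop $\gamma_z(s)R(s)=\rho R(s)\kappa$ in $F$. Now $\partial_\varphi(v)$ is the loop
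\[
t\longmapsto\rho\,R(t\alpha v)\,\kappa(-+tv)~.
\]
It is homotopic to the concatenation of the loops $\rho R(t\alpha v)\kappa$ and $\rho\bigl(\kappa(-+tv)\kappa^{-1}\bigr)\kappa$. The first represents $(z^{\alpha v},0)$. The second represents $(1,(\pm dv,0))$, by Lemma~\ref{PT}(2). So $\partial_\varphi(v)=(z^{\alpha v},(\pm dv,0))$. As $z^2=1$, the subgroup $\partial_\varphi(\ZZ^3)$ does not depend on the sign. The result follows from~(\ref{quot}). When $\ov\alpha=0$, take $\alpha=0$, so that $c=0$. \qed

\subsection{Proof of Corollary~\ref{disproof}}

By Theorem~\ref{B}, $\Diff^{\fr}(\TT^3)\simeq\Lambda_3\wr\TT^3$. The identity component of $\Lambda_3$ is $\Omega\Sp^3$.

(1) As a space, $\Lambda_3\wr\TT^3\simeq\TT^3\times\Lambda_3\times\Map_\ast(\Sigma\TT^3,\Sp^3)$. The suspension $\Sigma\TT^3$ is equivalent to a wedge of three 2-spheres, three 3-spheres, and one 4-sphere. This gives~(\ref{conj}).

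(2) By Theorem~\ref{C2}(3), $\MCG^{\fr}(\TT^3)\cong(\St_3(\ZZ)\ltimes\ZZ^3)\times\ZZ/2$. The group $\SL_3(\ZZ)$ has trivial center and fixes no non-zero vector. So the center is $\{1,z\}\times\ZZ/2$. Either assertion of the conjecture would make this center infinite.

(3) The identity components of~(\ref{conj}) and of $\TT^3\rtimes\Lambda_3$ are products of a torus with components of loop spaces of the group $\Sp^3$. So they are homotopy-commutative.

Let $\beta\colon\TT^2\to\TT\wedge\TT\to\Lambda_3$ represent a generator of $\pi_2\Lambda_3\cong\pi_3\Sp^3\cong\ZZ$. Consider the based loops
\[
u(s):=\bigl(0,~x\mapsto\beta(s,x_1)\bigr)\qquad\text{and}\qquad w(t):=\bigl((t,0,0),~1\bigr)
\]
in $\Lambda_3\wr\TT^3$. Their commutator is
\[
w(t)^{-1}u(s)w(t)u(s)^{-1}=\bigl(0,~x\mapsto\beta(s,x_1+t)\,\beta(s,x_1)^{-1}\bigr)~.
\]
Evaluating at $x=0$ returns $\beta(s,t)$. So the Samelson product of $u$ and $w$ has infinite order in $\pi_2(\Lambda_3\wr\TT^3)$, and the identity component is not homotopy-commutative.

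By~(1), this $\pi_2$ has rank one. Any morphism of continuous groups $\Lambda_3\wr\TT^3\to\TT^3\rtimes\Lambda_3$ kills the Samelson product, so it vanishes on $\pi_2\otimes\QQ$. Since $\pi_2(\TT^3\rtimes\Lambda_3)\cong\ZZ$, it is not a retraction. \qed

\appendix
\section{Some facts about $\Top(n)$}

\subsection{Linear and topological framings}

The following lemma is assembled from known results.

\begin{lemma}\label{inj}
For every $n$, the homomorphism $\pi_k\sO(n)\to\pi_k\Top(n)$ is injective for $k\leq n+1$.
\end{lemma}

\begin{proof}
By Observation~\ref{low}, we may assume $n\geq4$. The case $k=0$ is detected by orientations.

\emph{The case $0<k\leq n-2$.} The stable map $\pi_k\sO\to\pi_k\Top$ is injective for all $k>0$. On the groups $\ZZ$, this holds because $\Top/\sO$ has finite homotopy groups~\cite{KS}. On the groups $\ZZ/2$, it holds because the $J$-homomorphism is injective there~\cite{Ad2} and factors through $\pi_k\Top$. For $k\leq n-2$ we have $\pi_k\sO(n)\cong\pi_k\sO$.

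\emph{The case $k=n-1$.} An element of the kernel is stably trivial, by the previous paragraph. So it is a multiple of the clutching function $\chi$ of the tangent bundle of $\Sp^n$. For even $n$, evaluation at a non-zero vector, $\Top(n)\to\RR^n\smallsetminus\{0\}$, carries $\chi$ to a map of degree $\pm2$. So no non-zero multiple of $\chi$ is in the kernel. For odd $n$ we have $2\chi=0$. If $\chi$ is in the kernel, then the tangent sphere bundle of $\Sp^n$ is fiber-homotopically trivial. This forces $n\in\{1,3,7\}$ by~\cite{MS,Ad1}, and then $\chi=0$.

\emph{The case $k\in\{n,n+1\}$ and $n\geq5$.} The kernel is the image of the boundary map $\pi_{k+1}(\Top(n)/\sO(n))\to\pi_k\sO(n)$. Morlet's equivalence $\Diff_\partial(\DD^n)\simeq\Omega^{n+1}(\Top(n)/\sO(n))$ (see~\cite{BL1}) identifies this with the map $\pi_{k-n}\Diff_\partial(\DD^n)\to\pi_k\SO(n)$ induced by differentiation. Burghelea and Lashof~\cite{BL2} proved that the latter vanishes for $k-n=0,1$; see the introduction of~\cite{CSS} for this formulation.

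\emph{The case $k\in\{4,5\}$ and $n=4$.} The action map $\SO(4)\to\Map(\Sp^3,\Sp^3)$ factors through $\Top(4)$, by $g\mapsto g/|g|$. Its source and target both fiber over $\Sp^3$ by evaluation, with compatible sections given by quaternion multiplication. So it suffices that the map on fibers,
\[
J\colon\pi_k\SO(3)\longrightarrow\pi_{k+3}\Sp^3~,
\]
be injective. For $k=4,5$, its source is $\ZZ/2$, generated by $\Ad\circ\eta$ and $\Ad\circ\eta^2$ respectively. The element $J(\Ad)$ generates $\pi_6\Sp^3\cong\ZZ/12$. Its composites with $\eta$ and $\eta^2$ are Toda's elements $\nu'\eta_6$ and $\nu'\eta_6^2$. These generate $\pi_7\Sp^3\cong\ZZ/2$ and $\pi_8\Sp^3\cong\ZZ/2$ (Chapter~V of~\cite{To}).
\end{proof}

\begin{cor}\label{injmap}
For every $n$, the inclusion $\Fr(\TT^n)\to\Map(\TT^n,\Top(n))$ is injective on $\pi_0$, and on $\pi_1$ at every base point.
\end{cor}

\begin{proof}
The suspension $\Sigma\TT^n$ is equivalent to a wedge of spheres, with $\binom nk$ of dimension $k+1$ for $1\leq k\leq n$. So there is an equivalence of pointed spaces, natural in the topological group $G$:
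\begin{equation}\label{split}
\Map(\TT^n,G)~\simeq~G\times\Map_\ast(\Sigma\TT^n,\mathsf BG)~\simeq~\prod_{k=0}^n(\Omega^kG)^{\binom nk}~.
\end{equation}
Lemma~\ref{inj} now gives injectivity on $\pi_0$, and on $\pi_1$ at the base point $1$. The inclusion is a homomorphism of topological groups, so the same holds at every base point.
\end{proof}

\end{document}
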